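\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\title{The Upsilon invariant and the slice genus\\ of a homogeneous knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe expressed the Rasmussen invariant of a homogeneous knot in terms of a diagram.
We direct the edges of the Seifert graph and let $h$ be the largest number of vertices
on a directed path of constant sign.
We prove that Abe's formula computes every genus-bounding concordance invariant
which is sharp on the torus knots with $h$ strands.
In particular, it computes $\Upsilon_K(t)$ for $0\le t\le 2/h$.
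This interval is optimal for every homogeneous Seifert graph,
up to the multiplicities of its edges.
For all $t$ the formula holds with an error of order $t^2g(K)$.
We also determine the cobordism distance from a homogeneous knot to long torus knots,
and the slice genus of a homogeneous knot with a sufficiently long twist.
\end{abstract}

\section{Introduction}
The Rasmussen invariant $s(K)$ of a knot $K$ \cite{Rasmussen}
is a smooth concordance invariant which bounds the slice genus $g_*(K)$:
\begin{equation}\label{eq:rasmussen}
|s(K)|\le 2g_*(K).
\end{equation}
Let $D$ be a diagram of $K$ with $c_+(D)$ positive crossings, $c_-(D)$ negative crossings,
writhe $w(D)$ and $O(D)$ Seifert circles.
Smoothing all negative (resp.\ positive) crossings leaves a diagram
whose number of connected components we denote by $O_+(D)$ (resp.\ $O_-(D)$). Put
\[ L(D)=w(D)-O(D)+2O_+(D)-1. \]
Kawamura \cite{Kawamura} and Lobb \cite{Lobb} proved that $L(D)\le s(K)$.
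Lobb showed that equality holds if $O_+(D)+O_-(D)=O(D)+1$,
and Abe identified this condition with Cromwell's homogeneity \cite{Cromwell}.

\begin{theorem}[\cite{Abe}]\label{thm:abe}
If $D$ is a homogeneous diagram of a knot $K$, then $s(K)=L(D)$.
\end{theorem}

Lewark \cite{Lewark} extended these results to all slice-torus invariants
(see also \cite{Livingston}).
Feller, Lewark and Lobb \cite{Squeezed} showed that a homogeneous knot is squeezed,
that is, it is a slice of a minimal genus cobordism between some positive torus knot
and some negative torus knot.
To apply these results, one needs an invariant that detects the genus of all torus knots.
This rules out the signature $\sigma$, and also each value $\Upsilon_K(t)$
of the Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}.
Nevertheless, if $D$ is alternating, then $-\sigma(K)=L(D)$ \cite{Traczyk}
and $\Upsilon_K(t)=-tL(D)/2$ on $[0,1]$ (\cite{OSS}, see also \cite[Proposition 4.4]{Squeezed}).
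In another direction, Feller and Krcatovich \cite{FK} proved a slice-Bennequin inequality
for $\Upsilon(t)$ on closed $m$-braids when $t\le 2/m$.
For a general homogeneous diagram, this only leads to an interval
which shrinks as the number of Seifert circles grows.

In this paper, we find exactly how much of the hypothesis on torus knots
Theorem \ref{thm:abe} needs.
Let $d(K,K')$ be the least genus of a smooth connected oriented cobordism between knots $K$ and $K'$.
Let $T_{n,k}$ be the closure of the $n$-braid $\delta^k$, where $\delta=\sigma_1\cdots\sigma_{n-1}$.
We consider real valued knot invariants $\phi$, not necessarily additive, such that
\begin{equation}\label{eq:lipschitz}
|\phi(K)-\phi(K')|\le d(K,K')\quad\text{for all knots $K$ and $K'$.}
\end{equation}
For $n\ge2$, we call such an invariant \textit{$n$-sharp} if
\[ \phi(T_{n,k})=-\phi(T_{n,-k})=\frac{(n-1)(k-1)}{2}\quad\text{for all $k\ge1$ prime to $n$.} \]
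The invariants $s/2$ and $\tau$ are $n$-sharp for all $n$, and $-\sigma/2$ is $2$-sharp.
For $0<t\le1$, the invariant $-\Upsilon(t)/t$ is $n$-sharp if and only if $t\le 2/n$.

At each crossing two Seifert circles run side by side.
We direct the corresponding edge of the Seifert graph from the right-hand circle to the left-hand one.
Let $h_+(D)$ (resp.\ $h_-(D)$) be the largest number of vertices
on a directed path whose edges are all positive (resp.\ negative).
The \textit{height} of $D$ is
\[ h(D)=\max\{2,\,h_+(D),\,h_-(D)\}. \]
An alternating diagram has height two, however many Seifert circles it has.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\phi$ satisfy \eqref{eq:lipschitz}.
Then $\phi$ is $n$-sharp if and only if
\[ 2\phi(K)=w(D)-O(D)+2O_+(D)-1 \]
for every homogeneous diagram $D$ of a knot $K$ with $h(D)\le n$.
\end{theorem}

\begin{corollary}\label{cor:upsilon}
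If $D$ is a homogeneous diagram of a knot $K$, then
\begin{equation}\label{eq:upsilon}
\Upsilon_K(t)=-\frac t2\,\bigl(w(D)-O(D)+2O_+(D)-1\bigr)
\end{equation}
for $0\le t\le 2/h(D)$.
\end{corollary}

Theorem \ref{thm:abe} is the case $\phi=s/2$ of Theorem \ref{thm:main},
and the formulas for alternating knots quoted above are instances of the case $n=2$.
The interval in Corollary \ref{cor:upsilon} cannot be enlarged, in the following strong sense.
We call two diagrams \textit{similar} if their signed directed Seifert graphs become isomorphic
once parallel edges of equal sign are identified.
Similar diagrams have the same height.

\begin{theorem}\label{thm:optimal}
Every homogeneous knot diagram $D$ is similar to a homogeneous knot diagram
for which \eqref{eq:upsilon} fails at every $t$ with $2/h(D)<t\le1$.
\end{theorem}

The geometric source of Theorem \ref{thm:main} is a cobordism to an explicit torus knot.
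It exists for all diagrams, so it also extends the inequality of Kawamura and Lobb.

\begin{theorem}\label{thm:cobordism}
Let $D$ be any diagram of a knot $K$.
Let $n\ge\max\{2,h_+(D)\}$ and $k\ge\max\{1,c_+(D)\}$ be coprime. Then
\[ 2d(K,T_{n,k})\le (n-1)(k-1)-L(D), \]
with equality if $D$ is homogeneous.
In particular, $L(D)\le2\phi(K)$ for every $n$-sharp invariant $\phi$.
\end{theorem}

Abe's purpose in computing $s(K)$ was to understand $g_*(K)$.
Our cobordisms show that \eqref{eq:rasmussen} is an equality for many homogeneous knots
which have negative crossings.
We say that $D$ \textit{contains} a braid word if some disk meets $D$ in the diagram of that word,
with all strands oriented along the braid.

\begin{theorem}\label{thm:genus}
Let $D$ be a homogeneous diagram of a knot $K$ which contains $(\sigma_1\cdots\sigma_{n-1})^k$,
where $n\ge\max\{2,h_-(D)\}$ and $k\ge\max\{1,c_-(D)\}$. Then
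\[ 2g_*(K)=s(K)=w(D)-O(D)+2O_+(D)-1. \]
\end{theorem}

For example, $2g_*(K)=-\sigma(K)$ if $K$ has an alternating diagram
with at most $k$ negative crossings which contains $\sigma_1^k$, where $k\ge1$.
Neither the bound $h_-(D)$ on $n$ nor the bound $c_-(D)$ on $k$ can be lowered
(Example \ref{ex:threshold}).

Finally, Abe's formula holds approximately with no condition on the height.
Put $b_\pm(D)=c_\pm(D)-O(D)+O_\pm(D)$.
If $D$ is homogeneous, then $b_+(D)+b_-(D)$ is twice the Seifert genus $g(K)$ \cite{Cromwell}.

\begin{theorem}\label{thm:uniform}
Let $D$ be a homogeneous diagram of a knot $K$ and let $\phi$ be $n$-sharp. Then
\[ -\frac{b_+(D)}{n}\le \phi(K)-\frac{s(K)}{2}\le\frac{b_-(D)}{n}. \]
In particular, for $0\le t\le1$,
\[ \Bigl|\Upsilon_K(t)+\frac t2\,s(K)\Bigr|\le\frac{2t^2}{2-t}\,g(K). \]
\end{theorem}

The constant $1/n$ is optimal up to a factor of two. We do not know its best value.

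The plan of the paper is as follows.
In Section \ref{sec:height}, we collect facts on the height and on $\Upsilon$.
In Section \ref{sec:cobordism}, we construct cobordisms to torus links.
In Section \ref{sec:invariants}, we deduce Theorems \ref{thm:main} and \ref{thm:cobordism}.
In Section \ref{sec:genus}, we study diagrams with a long twist
and prove Theorems \ref{thm:genus} and \ref{thm:optimal}.
In Section \ref{sec:uniform}, we prove Theorem \ref{thm:uniform} and pose a problem.

\section{The height of a diagram}\label{sec:height}
All links are oriented and all diagrams lie on $S^2$.
We record a diagram $D$ by its Seifert circles together with one signed arc for each crossing.
These are the vertices and the edges of the Seifert graph $G(D)$.
With the direction chosen in the introduction,
an edge leaves its tail on the left side and reaches its head on the right side.
A \textit{region} is a component of the complement of the Seifert circles.

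\begin{lemma}\label{lem:regions}
$(1)$ There is an integer valued function $\omega$ on the regions
which increases by one from each edge of a directed path to the next.
In particular, $G(D)$ has no directed cycle.\\
$(2)$ The edges of a cycle of $G(D)$ all lie in one region.
\end{lemma}

\begin{proof}
(1) Let $\omega$ be the winding number,
which increases by one when we cross a Seifert circle from right to left.
(2) A Seifert circle separates $S^2$, and a cycle visits it at most once.
Hence two consecutive edges of a cycle lie on the same side of their common circle.
\end{proof}

For a subgraph $H$ of $G(D)$, let $b(H)$ be its first Betti number
and $h(H)$ the largest number of vertices on a directed path in $H$.
Let $G(D)_\pm$ consist of all vertices and the edges of sign $\pm$.
Then $b_\pm(D)=b(G(D)_\pm)$ and $h_\pm(D)=h(G(D)_\pm)$.
We write $b(D)=b(G(D))$. If $D$ is connected, then $b(D)=c_+(D)+c_-(D)-O(D)+1$, and therefore
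\begin{equation}\label{eq:L}
L(D)=2b_+(D)-b(D).
\end{equation}

A diagram is \textit{homogeneous} if the edges in each block of its Seifert graph have one sign.
Equivalently, no cycle has edges of both signs.
For a knot diagram this holds if and only if $O_+(D)+O_-(D)=O(D)+1$ \cite[Section 3]{Abe}.
Thus a homogeneous knot diagram $D$ and its mirror image $\overline D$ satisfy
\begin{equation}\label{eq:homog}
b(D)=b_+(D)+b_-(D),\qquad L(D)=b_+(D)-b_-(D)=-L(\overline D).
\end{equation}

\begin{example}
In an alternating diagram, a Seifert circle enters all of its crossings as the overstrand
or all of them as the understrand.
So the edges on its left have one sign and the edges on its right have the other.
Hence an alternating diagram has height two.
\end{example}

\begin{example}
For the closure of a homogeneous braid, $h(D)-1$ is the length of the longest run
$\sigma_i,\sigma_{i+1},\dots,\sigma_j$ of generators which occur with the same sign.
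If the signs are $+,+,-,+,+,-,\dots$, the height is three for any number of strands greater than two.
\end{example}

\begin{example}
In any homogeneous diagram, replace each half-twisted band of the canonical Seifert surface
by a band with three half twists of the same sign.
Each edge $C\to C'$ becomes a path $C\to M\leftarrow M'\to C'$.
The new diagram has height at most three, although its Seifert circles may be nested arbitrarily deeply.
\end{example}

We use the following facts on $\Upsilon$.
For $0<t\le1$, the map $K\mapsto\Upsilon_K(t)$ is a concordance homomorphism
with $|\Upsilon_K(t)|\le t\,g_*(K)$ \cite{OSS}.
Hence $-\Upsilon(t)/t$ satisfies \eqref{eq:lipschitz}.
The remaining values are given by $\Upsilon_K(0)=0$ and $\Upsilon_K(2-t)=\Upsilon_K(t)$.
For coprime $2\le p<q$ and $T=T_{p,q}$, we have by \cite[Section 2]{FK}
\begin{align}
\Upsilon_T(t)&=-t\,g(T) &&\text{for } 0\le t\le 2/p,\label{eq:torus1}\\
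\Upsilon_T(t)&\ge-t\,g(T)+(pt-2) &&\text{for } 2/p<t\le1.\label{eq:torus2}
\end{align}
Therefore $-\Upsilon(t)/t$ is $n$-sharp exactly when $t\le2/n$.

\section{Cobordisms to torus links}\label{sec:cobordism}
A cobordism from a link $J$ to a link $J'$ is \textit{admissible}
if it is a sequence of isotopies, births of split unknots and oriented band moves,
and each of its components meets $J$.
Its \textit{cost} is $-\chi$, the number of band moves minus the number of births.
Admissible cobordisms can be composed, and one that starts at a knot is connected.
If it also ends at a knot, its cost is twice its genus.
Smoothing a crossing, or inserting a generator into a braid word, is a single band move.

The next lemma is the key step.
Its second and third steps adapt known ideas.
We remove Seifert circles along arcs as in the braiding algorithms of Yamada \cite{Yamada} and Vogel \cite{Vogel},
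using band moves as in \cite{AlmostPositive}.
We then enlarge a braid to a torus braid as in \cite{Rudolph} and \cite{FK},
using that each band generator divides $\delta$ \cite{BKL}.
The first step is what makes the number of strands depend only on the height.

\begin{lemma}\label{lem:key}
Let $P$ be a connected positive diagram of a link $J$ with $c\ge1$ crossings, and let $n\ge h_+(P)$.
Then there is an admissible cobordism from $J$ to $T_{n,c}$ of cost $(n-1)(c-1)-b(P)$.
\end{lemma}

\begin{proof}
A \textit{layered diagram} consists of the following data on $S^2$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Finitely many disjoint oriented circles, and a function from their complementary regions
onto $\{0,1,\dots,n\}$ which increases by one when a circle is crossed from right to left.
The value on the left of a circle is its \textit{level}.
\item Finitely many disjoint directed arcs with both ends on circles.
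Each arc meets the circles transversely and always from right to left, also at its ends.
\end{enumerate}
An arc from level $i$ to level $j$ thus meets one circle of each level $i,i+1,\dots,j$,
and near the arc these circles are parallel and coherently oriented.
We obtain a link by inserting, along each such arc, the band generator
\[ \sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1}, \]
where $\sigma_p$ is a positive crossing between the levels $p$ and $p+1$.
In $\sigma_{i,j}$ the strands of levels $i$ and $j$ form one positive crossing.
The other strands do not cross each other and return to their own positions.
They all pass over these two strands, or all pass under them,
and which case occurs does not depend on $i$ and $j$.

\medskip
\textit{Step 1: adding split unknots.}
For a Seifert circle $C$ of $P$, let $\ell(C)$ be the largest number of vertices
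on a directed path which ends at $C$.
Then $1\le\ell(C)\le n$, and $\ell$ increases strictly along each edge.
So there is a smooth function $f$ without critical points,
defined near the union of the Seifert circles and the edges, with the following properties.
It equals $\ell(C)$ on $C$, it increases across $C$ from right to left,
and it has positive derivative along each edge.
After shrinking its domain, extend it to a smooth function $f\colon S^2\to(0,n+1)$
which takes a value below $1$ and a value above $n$, and for which $1,\dots,n$ are regular values.

Orient the components of $f^{-1}(\{1,\dots,n\})$ so that $f$ increases to the left.
With the function $\lfloor f\rfloor$ and the edges of $P$, they form a layered diagram.
Its circles are the Seifert circles of $P$ and, say, $m$ new circles.
No arc ends on a new circle, and the interior of an arc meets only new circles.
By the description of $\sigma_{i,j}$, the new circles do not cross each other,
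and they lie entirely above, or entirely below, a copy of the diagram $P$.
The link of this layered diagram is therefore the split union of $J$ and an $m$-component unlink.
We reach it from $J$ by $m$ births.

\medskip
\textit{Step 2: merging circles.}
Suppose that two distinct circles of the same level can be joined by a path
whose interior lies in one region and which misses all arcs.
The region lies on the left of both circles or on the right of both.
So the planar band move along the path respects orientations.
It gives a layered diagram with the same arcs and one circle fewer,
and it changes the link by one band move.
Repeat this as long as possible.

Now let $R$ be a region, with value $p$.
Its boundary circles have level $p$ or $p+1$.
The arcs meet $R$ in segments, each running from level $p$ to level $p+1$,
and these segments cut $R$ into pieces.
Since no further merging is possible, each piece touches at most one circle of each level.
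The pieces on the two sides of a segment both touch the two circles at its ends,
so they touch the same circles.
Since $R$ is connected, it has at most one boundary circle of each level.

It follows that the tree dual to the circles is a path along which the values of the regions increase.
Hence there are exactly $n$ circles, and they are concentric and coherently oriented.
We have used $O(P)+m-n$ band moves.
Straightening the arcs in one annulus after another,
we may assume that they are radial and lie at distinct angles.
The link is then the closure of an $n$-braid which is a product of $c$ band generators.

\medskip
\textit{Step 3: completing to a torus braid.}
We have
\[ \delta=(\sigma_1\cdots\sigma_{i-1})\,\sigma_{i,j}\,(\sigma_i\cdots\sigma_{j-2})(\sigma_j\cdots\sigma_{n-1}). \]
So inserting $n-2$ generators turns $\sigma_{i,j}$ into $\delta$,
and $(n-2)c$ band moves lead to $T_{n,c}$.
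Since $b(P)=c-O(P)+1$, the total cost is
\[ -m+(O(P)+m-n)+(n-2)c=(n-1)(c-1)-b(P). \]

It remains to check that each component meets $J$.
There are no deaths, so each component meets $T_{n,c}$.
If one of them missed $J$, its boundary would be a nonempty proper sublink of $T_{n,c}$
with linking number zero with the complementary sublink.
This is impossible, because any two components of $T_{n,c}$ have positive linking number.
\end{proof}

We shall apply Lemma \ref{lem:key} to the summands of an \textit{iterated connected sum}.
By this we mean a link formed from links $J_1,\dots,J_r$ by $r-1$ connected sums
along arbitrary components, in the pattern of a tree.
Such a link is obtained from $J_i$ by inserting one-string tangles in small disjoint balls.
These balls can be carried along by isotopies and kept away from bands.
Therefore an admissible cobordism from $J_i$ to $J_i'$ gives an admissible cobordism, of the same cost,
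to an iterated connected sum in which $J_i$ is replaced by $J_i'$.
The same holds for the sum of two adjacent summands.

\begin{lemma}\label{lem:sum}
Let $a_1,\dots,a_r$ be integers.
Any iterated connected sum of the links $T_{n,a_1},\dots,T_{n,a_r}$
can be changed into $T_{n,a_1+\dots+a_r}$ by $(n-1)(r-1)$ band moves.
\end{lemma}

\begin{proof}
By the preceding remark it suffices to treat $r=2$.
In the closure of $\delta^{a_1}\delta^{a_2}$, consider the two bundles of $n$ parallel arcs between the factors.
Join the innermost arcs of the two bundles by a band move across the center,
then the next two arcs, and so on.
After $n-1$ moves only the outermost arcs connect the two factors.
We have obtained $T_{n,a_1}\#T_{n,a_2}$, summed along the outermost closing arcs.
Conjugation by $\delta$ fixes $\delta^{a_i}$ and permutes the strands cyclically.
So every connected sum of these two links is isotopic to this one.
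Now reverse the band moves.
\end{proof}

We turn to arbitrary diagrams.
Keeping a tree of nugatory crossings, as we do below, is the device used in \cite{Lewark}.

\begin{proposition}\label{prop:subgraph}
Let $D$ be a diagram of a knot $K$,
and let $H$ be a subgraph of $G(D)_+$ which has $c$ edges and contains all vertices.
If $n\ge\max\{2,h(H)\}$ and $k\ge\max\{1,c\}$ are coprime, then
\[ 2d(K,T_{n,k})\le(n-1)(k-1)+b(D)-2b(H). \]
\end{proposition}

\begin{proof}
Choose a minimal set $X$ of edges of $G(D)$ such that $H\cup X$ is connected.
Then $b(H\cup X)=b(H)$.
Smooth all crossings outside $H\cup X$, at the cost $b(D)-b(H)$.
The edges in $X$ are now bridges of the Seifert graph, so they are nugatory crossings.
The resulting link is therefore an iterated connected sum
of the positive links given by the components of $H$.
A component without edges gives a trivial summand, which we ignore.

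Suppose that $c\ge1$.
Let $H_1,\dots,H_r$ be the other components, and let $H_i$ have $c_i$ edges.
By Lemmas \ref{lem:key} and \ref{lem:sum}, we reach $T_{n,c}$ at the further cost
\[ \sum_{i=1}^r\bigl((n-1)(c_i-1)-b(H_i)\bigr)+(n-1)(r-1)=(n-1)(c-1)-b(H). \]
Inserting $(n-1)(k-c)$ generators gives $T_{n,k}$.
If $c=0$, the link is the unknot $T_{n,1}$ and $b(H)=0$, and we insert $(n-1)(k-1)$ generators.
In both cases we have an admissible cobordism from $K$ to $T_{n,k}$ of the stated cost.
\end{proof}

\section{Concordance invariants of a homogeneous knot}\label{sec:invariants}
Let $D$, $H$, $n$ and $k$ be as in Proposition \ref{prop:subgraph}, and let $\phi$ be $n$-sharp.
Since $\phi(K)\ge\phi(T_{n,k})-d(K,T_{n,k})$, we obtain
\begin{equation}\label{eq:lower}
2\phi(K)\ge 2b(H)-b(D).
\end{equation}
The invariant $K\mapsto-\phi(\overline K)$ is also $n$-sharp.
Applying \eqref{eq:lower} to this invariant and to $\overline D$, we find that
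\begin{equation}\label{eq:upper}
2\phi(K)\le b(D)-2b(H')
\end{equation}
for every subgraph $H'$ of $G(D)_-$ which contains all vertices and has $h(H')\le n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\phi$ is $n$-sharp and that $D$ is homogeneous with $h(D)\le n$.
Take $H=G(D)_+$ in \eqref{eq:lower} and $H'=G(D)_-$ in \eqref{eq:upper}.
By \eqref{eq:homog}, both bounds are equal to $L(D)$.

Conversely, the closed braid diagram of $\delta^{\pm k}$ is homogeneous and has height $n$.
Its value of $L$ is $\pm(n-1)(k-1)$.
So an invariant which satisfies the formula is $n$-sharp.
\end{proof}

Corollary \ref{cor:upsilon} follows, because $-\Upsilon(t)/t$ is $h(D)$-sharp for $0<t\le2/h(D)$.

\begin{proof}[Proof of Theorem \ref{thm:cobordism}]
By \eqref{eq:L}, the two inequalities are Proposition \ref{prop:subgraph} and \eqref{eq:lower} for $H=G(D)_+$.
If $D$ is homogeneous, then Theorem \ref{thm:abe} gives
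\[ 2d(K,T_{n,k})\ge s(T_{n,k})-s(K)=(n-1)(k-1)-L(D).\qedhere \]
\end{proof}

Let $D$ be homogeneous, let $n=h(D)$, and let $k\ge\max\{1,c_+(D),c_-(D)\}$ be prime to $n$.
Theorem \ref{thm:cobordism} for $D$ and $\overline D$ shows that
$K$ is squeezed between $T_{n,k}$ and $T_{n,-k}$.
We also obtain a filtration of the concordance group.

\begin{corollary}
Let $\mathcal H_n$ be the subgroup of the smooth concordance group generated by the knots
which have a homogeneous diagram of height at most $n$.
If $p$ and $q$ are coprime and $2\le n<p<q$, then $T_{p,q}$ has infinite order modulo $\mathcal H_n$.
In particular, $\mathcal H_2\subsetneq\mathcal H_3\subsetneq\mathcal H_4\subsetneq\cdots$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:upsilon}, $\Upsilon$ is linear on $[0,2/n]$ for each element of $\mathcal H_n$.
By \eqref{eq:torus1} and \eqref{eq:torus2}, this fails for each nonzero multiple of $T_{p,q}$.
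Finally, $T_{n+1,n+2}$ lies in $\mathcal H_{n+1}$.
\end{proof}

\section{The slice genus of a homogeneous knot}\label{sec:genus}
In this section, we cancel the negative part of a homogeneous diagram against a positive twist.

\begin{proposition}\label{prop:cancel}
Let $D$ be a homogeneous diagram of a knot $K$ which contains the $n$-braid $\delta^k$,
where $k\ge1$ and $n\ge\max\{2,h_-(D)\}$. Put $q=k-c_-(D)$.
Then there is an admissible cobordism from $K$ to $T_{n,q}$ of cost $L(D)-(n-1)(q-1)$.
\end{proposition}

\begin{proof}
Let $B$ be the disk in which $D$ is the braid $\delta^k$.
Its strands lie on Seifert circles $C_1,\dots,C_n$ which form a directed path of positive edges.
These circles are distinct by Lemma \ref{lem:regions}.
They lie in distinct components of $G(D)_-$,
since otherwise $G(D)$ would have a cycle with edges of both signs.
Let $H$ be the union of $G(D)_-$ and the edges in $B$. Then
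\[ b(H)=b_-(D)+(n-1)(k-1). \]
Choose a minimal set $X$ of edges such that $H\cup X$ is connected,
and smooth all crossings outside $H\cup X$.
By \eqref{eq:homog}, this costs $b_+(D)-(n-1)(k-1)$.

Consider the diagram given by the component of $H$ which contains the edges in $B$.
Outside $B$ it consists of $n$ disjoint connected pieces.
The $i$th piece is the diagram of the component of $G(D)_-$ through $C_i$, cut open along $C_i\cap B$.
So this diagram is the closure of $\delta^k$ with a one-string tangle inserted in each closing arc.
The crossings in $X$ are nugatory.
Hence the whole link is an iterated connected sum of $T_{n,k}$
and the negative links given by the components of $G(D)_-$.

Let $N_1,\dots,N_r$ be those components of $G(D)_-$ which have edges, and let $N_i$ have $c_i$ edges.
By the mirror image of Lemma \ref{lem:key},
we can replace the summand given by $N_i$ with $T_{n,-c_i}$ at the cost $(n-1)(c_i-1)-b(N_i)$.
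By Lemma \ref{lem:sum}, another $(n-1)r$ band moves give $T_{n,q}$.
The total cost is
\[ b_+(D)-(n-1)(k-1)+(n-1)c_-(D)-b_-(D)=L(D)-(n-1)(q-1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Here $q=k-c_-(D)\ge0$.
After the cobordism of Proposition \ref{prop:cancel}, smooth the $(n-1)q$ crossings of $T_{n,q}$.
This gives a connected cobordism from $K$ to the $n$-component unlink of cost $L(D)+n-1$.
Capping it off with $n$ disks, we obtain a connected surface in the four ball
with boundary $K$ and Euler characteristic $1-L(D)$.
Thus $2g_*(K)\le L(D)$.
The reverse inequality follows from \eqref{eq:rasmussen} and Theorem \ref{thm:abe}.
\end{proof}

\begin{example}\label{ex:threshold}
The closure of $\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-2}$ is an alternating diagram of the knot $6_3$.
It contains $\sigma_1^k$ with $k=2=c_-(D)-1$, and $L(D)=0$.
The knot has determinant $13$, so it is not slice.
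Hence the bound on $k$ in Theorem \ref{thm:genus} cannot be lowered.

Next let $K=T_{2,k}\#T_{3,-4}$ with $k>0$ odd.
Its standard diagram is homogeneous, contains $\sigma_1^k$ and has $h_-(D)=3$.
We have $s(K)=k-7$, while $2g_*(K)\ge-2\Upsilon_K(1)\ge k-5$ by \eqref{eq:torus1} and \eqref{eq:torus2}.
Hence the bound on $n$ cannot be lowered either, however large $k$ is.
\end{example}

The same cobordism shows that the interval in Corollary \ref{cor:upsilon} is optimal.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $n=h(D)$. We may assume that $n\ge3$.
Both sides of \eqref{eq:upsilon} change sign under taking mirror images.
So we may also assume that there is a directed path $C_1\to\dots\to C_n$ of positive edges.

For $1<i<n$, cut $S^2$ along $C_i$ and reglue it by a rotation.
This does not change the signed directed Seifert graph.
By a suitable choice of rotations, we obtain a diagram and an arc $\gamma$
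which runs beside the edges of the path, crosses $C_1,\dots,C_n$ once each, and meets nothing else.
If this diagram represents a link with several components,
choose a crossing between two different components and replace it by two parallel crossings of the same sign.
This reduces the number of components by one.
After finitely many such steps we have a knot diagram, with $c$ negative crossings, say.
Finally insert $\delta^k$ along $\gamma$, where $k$ is a multiple of $n$ and $k\ge c+n+1$.
Since $\delta^k$ is a pure braid, the result $D'$ is a diagram of a knot $K'$.
We have only added edges parallel to existing edges of the same sign.
So $D'$ is homogeneous and similar to $D$.

Apply Proposition \ref{prop:cancel} to $D'$.
Since $q=k-c\ge n+1$, we can then smooth crossings of $T_{n,q}$ to reach $T=T_{n,n+1}$.
This gives $d(K',T)\le L(D')/2-g(T)$.
For $2/n<t\le1$, we conclude from \eqref{eq:torus2} that
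\[ \Upsilon_{K'}(t)\ge\Upsilon_T(t)-t\,d(K',T)\ge-\frac t2\,L(D')+(nt-2)>-\frac t2\,L(D').\qedhere \]
\end{proof}

\section{An estimate for diagrams of arbitrary height}\label{sec:uniform}
Beyond $t=2/h(D)$, no formula in terms of the Seifert graph can compute $\Upsilon_K(t)$,
even if multiplicities are taken into account.

\begin{example}
Let $n\ge3$, and let $k>n$ be odd and prime to $n$.
The closures of $\delta^k$ and of $\sigma_1^k\cdots\sigma_{n-1}^k$
have isomorphic signed directed Seifert graphs, of height $n$.
The second knot is a connected sum of copies of $T_{2,k}$, so it satisfies \eqref{eq:upsilon} on all of $[0,1]$.
By \eqref{eq:torus2}, the Upsilon invariants of the two knots differ at every $t\in(2/n,1]$.
\end{example}

However, we can lower the height by deleting a small proportion of the cycles.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\omega$ be as in Lemma \ref{lem:regions}.
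For $j\in\Z/n\Z$, let $G_j$ be the subgraph of $G(D)_+$ formed by the edges
in the regions with $\omega\equiv j\pmod n$.
By Lemma \ref{lem:regions}(2), each cycle of $G(D)_+$ lies in one $G_j$.
Hence $b_+(D)=\sum_j b(G_j)$, and we can choose $j$ with $b(G_j)\le b_+(D)/n$.
Let $H$ be obtained from $G(D)_+$ by deleting the edges of $G_j$.
Then $b(H)=b_+(D)-b(G_j)$.
By Lemma \ref{lem:regions}(1), a directed path in $H$ has at most $n-1$ edges, so $h(H)\le n$.
Now \eqref{eq:lower} and \eqref{eq:L} give
\[ 2\phi(K)\ge L(D)-\frac{2b_+(D)}{n}. \]
The same argument with \eqref{eq:upper} and \eqref{eq:homog} gives $2\phi(K)\le L(D)+2b_-(D)/n$.
Since $L(D)=s(K)$, this proves the first assertion.

For $0<t\le1$, take $\phi=-\Upsilon(t)/t$ and $n=\lfloor2/t\rfloor$.
The second assertion follows from $1/n<t/(2-t)$ and $b_\pm(D)\le2g(K)$.
\end{proof}

\begin{example}
By \cite[Proposition 6.3]{OSS}, in the form stated in \cite[Section 2]{FK},
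\[ \Upsilon_{T_{m,m+1}}(t)=-i(i+1)-\tfrac12\,m(m-1-2i)\,t\qquad\text{for } 2i/m\le t\le(2i+2)/m. \]
Take $K=T_{m,m+1}$ with $m=in$, and let $\phi=-\Upsilon(t)/t$ with $t=2/n$.
Then $s(K)/2-\phi(K)=n\,i(i-1)/2$, while $b_+(D)=in(in-1)$ for the standard diagram.
The ratio of these numbers tends to $1/(2n)$ as $i\to\infty$.
So the constant $1/n$ in Theorem \ref{thm:uniform} cannot be replaced by any number below $1/(2n)$.
\end{example}

For the signature, the constant $1/(2n)$ would give $-\sigma(K)\ge g(K)$ for all positive knots,
and counterexamples to this inequality appear in \cite{Line}.
For $\Upsilon$, we have not been able to close the gap of a factor of two,
and we leave this as a problem.

\medskip
\noindent
\textbf{Problem}. Let $D$ be a homogeneous diagram of a knot $K$. Is it true that
\[ -\frac{t^2}{4}\,b_-(D)\le\Upsilon_K(t)+\frac t2\,s(K)\le\frac{t^2}{4}\,b_+(D)
\qquad\text{for } 0\le t\le1\,? \]

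\end{document}
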